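\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.4em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\title[Divisibility in Finitely Many Variables]{The Jaffard--Ohm Theorem and Krull's Conjecture\\ in Finitely Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

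\begin{document}

\begin{abstract}
The realization problem for polynomial rings asks which lattice-ordered
abelian groups are groups of divisibility of B\'ezout overrings of
$k[x_1,\dots,x_n]$.  We show that a countable group occurs for some $n$ if and
only if the rational ranks of its totally ordered quotients have a finite
bound $r$.  Over every field $r+1$ variables suffice, and this number is
optimal.  The criterion fails for uncountable groups, because Krull's
conjecture on completely integrally closed domains, although false in general,
turns out to hold in countable transcendence degree over a field.
\end{abstract}

\maketitle

\section{Background and main results}

Many examples in multiplicative ideal theory are made by choosing an ordered
group and then finding a domain whose divisibility is described by that group.
The standard construction uses a very large quotient field.  This paper is
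about what can still be done when the field is a rational function field in
finitely many variables.

The \emph{group of divisibility} of a domain $D$ with quotient field $K$ is
$K^\times/D^\times$, ordered so that the classes of nonzero elements of $D$
form the positive cone.  If $D$ is \emph{B\'ezout}, meaning that its finitely
generated ideals are principal, this is a lattice-ordered abelian group, or
\emph{$\ell$-group}.  By the Jaffard--Ohm theorem every $\ell$-group $G$
arises in this way \cite{Ohm}, \cite[Theorem~18.6]{Gilmer}.  The domain is
built in the quotient field of the group algebra $k[G]$, which is finitely
generated over $k$ only when $G$ is a finitely generated abelian group.

Say that $G$ is \emph{realizable over the field $k$ in $n$ variables} if it is
isomorphic to the group of divisibility of a B\'ezout domain $D$ with
\[
 k[x_1,\dots,x_n]\subseteq D\subseteq k(x_1,\dots,x_n).
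\]
For totally ordered $G$ this is the classical problem of prescribing the value
group of a valuation, treated by MacLane and Schilling \cite{MS} and by
Kuhlmann \cite{Kuhlmann}.  Doering and Lequain \cite{DL} studied realizations
by finite intersections of valuation rings.  Paudel \cite{Paudel} took up the
problem for polynomial rings in finitely many variables and treated semilocal
$\ell$-groups of finite rational rank.  He realized the finitely generated and
the divisible ones, and the others up to a lexico-cardinal decomposition.
Infinite intersections give many more groups, already for one-dimensional
domains \cite{HOR,RS}.

The best known example obtained from an ordered group concerns complete
integral closure.  A domain $D$ is \emph{completely integrally closed} if
$f\in K$ belongs to $D$ whenever some $0\neq d\in D$ satisfies $df^N\in D$ for
all $N\geq1$.  Intersections of rank-one valuation rings have this property,
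and Krull \cite{Krull} conjectured the converse.  Nakayama \cite{Nakayama}
refuted the conjecture, and Sheldon \cite{Sheldon} did so with a Pr\"ufer
domain of finite Krull dimension.  The ring of integer-valued polynomials over
the $p$-adic integers is another counterexample \cite[Chapter~VI]{CC}.  For
positive results under finiteness conditions on the ideals of $D$, see
\cite{AAZ}.  We consider the following two questions.

\begin{enumerate}[label=\textup{(\alph*)}]
 \item Which countable $\ell$-groups are realizable in finitely many
 variables, and how many variables do they need?
 \item Can Krull's conjecture fail for a domain between
 $k[x_1,\dots,x_n]$ and $k(x_1,\dots,x_n)$?
\end{enumerate}

We know of no earlier answer to (a) beyond special classes of groups, and of
no earlier answer to (b).  The invariant that settles (a) is the following.
Let $X(G)$ be the set of quotient maps $p\colon G\to G_p$ onto nonzero totally
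ordered groups, one for each proper prime convex $\ell$-subgroup of $G$.  The
\emph{local rank} of $G$ is
\begin{equation}\label{eq:local-rank}
 \rho(G)=\sup_{p\in X(G)}\dim_\Q(G_p\otimes\Q),\qquad \rho(0)=0 .
\end{equation}

\begin{theorem}[Realization]\label{thm:main}
Let $k$ be any field and let $G$ be a countable $\ell$-group.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $n>\rho(G)$, then $G$ is realizable over $k$ in $n$ variables.
 \item If $G$ is realizable over $k$ in $n$ variables, then $n\geq\rho(G)$.
 \item For each $r\geq1$, some countable $\ell$-group of local rank $r$ is not
 realizable over $k$ in $r$ variables.
\end{enumerate}
\end{theorem}

The new assertion is (i), as the other two follow from Abhyankar's inequality.
The group $G$ may have infinite rational rank and uncountably many primes.
For instance, two variables suffice for the group of divisibility of the ring
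of all algebraic integers, and for the group of invertible ideals of any
countable almost Dedekind domain.  In a finitely generated field countability
is automatic, so the classification there is complete.

\begin{corollary}\label{cor:fg}
The following are equivalent for an $\ell$-group $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $G$ is the group of divisibility of a B\'ezout domain whose quotient
 field is finitely generated.
 \item $G$ is the group of invertible fractional ideals of a Pr\"ufer domain
 whose quotient field is finitely generated.
 \item $G$ is countable and $\rho(G)<\infty$.
\end{enumerate}
\end{corollary}

Question (b) has a negative answer, whatever the size of $k$.  We regard a
field as the intersection of the empty family of its valuation rings.

\begin{theorem}[Krull's conjecture in countable degree]\label{thm:krull}
Let $D$ be a completely integrally closed domain with quotient field $K$.
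Suppose that $K$ is countable, or that $K$ has at most countable transcendence
degree over a field $k\subseteq D$.  Then $D$ is an intersection of rank-one
valuation rings of $K$.
\end{theorem}

Both countability hypotheses are needed.  Theorem~\ref{thm:krull} fails in
transcendence degree $\aleph_1$ over every field
(Proposition~\ref{prop:aleph1}).  It also yields an uncountable group of local
rank two that is not realizable over any field
(Proposition~\ref{prop:cantor}).  We do not classify the realizable
uncountable groups, or the groups for which $\rho(G)$ variables are already
enough, and we do not prescribe residue fields.

The domain in Theorem~\ref{thm:main} is the intersection of a family of
valuation rings indexed by $X(G)$.  Any finite part of $G$ can be modelled by
monomial valuations on a field $L$ of transcendence degree $r=\rho(G)$.  We
evaluate $x_1,\dots,x_n$ at a point of $L^n$ and pass repeatedly to larger
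models, keeping the values of finitely many polynomials fixed each time.  The
extra variable serves as a primitive element, which lets us lift elements of
$L$ to rational functions in $x_1,\dots,x_n$.

Section~\ref{sec:prelim} collects standard facts.  Sections~\ref{sec:frames}
and~\ref{sec:family} build the finite models, and Sections~\ref{sec:approx}
and~\ref{sec:limit} link them and pass to the limit.
Theorem~\ref{thm:krull} is proved in Section~\ref{sec:krull}, which depends
only on Section~\ref{sec:prelim}.  The two examples are in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We write $G^+$ for the positive cone of an $\ell$-group, $g^+=g\vee0$, and
$|g|=g\vee(-g)$.  The first lemma reduces calculations in $G$ to the totally
ordered case.

\begin{lemma}[Totally ordered quotients]\label{lem:prime}
Let $U$ be a nonempty subset of $G^+$ such that every finite meet of elements
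of $U$ is nonzero.  Then some $p\in X(G)$ satisfies $p(u)>0$ for all $u\in U$.
In particular, $g\geq0$ if and only if $p(g)\geq0$ for all $p\in X(G)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is closed under finite meets.  Let $P$ be maximal among
the convex $\ell$-subgroups disjoint from $U$, and let $p\colon G\to G/P$ be
the quotient map.  If $G/P$ is not totally ordered, it contains $a,b>0$ with
$a\wedge b=0$.  By maximality there are $u,u'\in U$ and $N\geq1$ with
$p(u)\leq Na$ and $p(u')\leq Nb$.  Then $p(u\wedge u')=0$, a contradiction.
For the last assertion, take $U=\{(-g)^+\}$ when $g\not\geq0$.
\end{proof}

A \emph{demivaluation} on a field $K$ is a group homomorphism
$w\colon K^\times\to G$ such that $w(f+g)\geq w(f)\wedge w(g)$ whenever
$f+g\neq0$.  Equivalently, $w_p=p\circ w$ is a valuation for each $p\in X(G)$.
We put $w_p(0)=\infty$.  The ring
\[
 D_w=\{0\}\cup\{f\in K^\times:w(f)\geq0\}
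\]
is the intersection of the valuation rings of the $w_p$.  Call $w$
\emph{exact} if for all $f,g\in K^\times$ there is $\lambda\in K^\times$ with
\begin{equation}\label{eq:exact}
 w(\lambda)=0,\qquad f+\lambda g\neq0,\qquad
 w(f+\lambda g)=w(f)\wedge w(g).
\end{equation}
Finding such a $\lambda$ among the constants is a familiar way to show that an
intersection of valuation rings is B\'ezout; see \cite{OR} and
\cite[Lemma~2.1]{TN}.

\begin{lemma}[Exact demivaluations]\label{lem:exact}
If $w$ is exact, then $D_w$ is a B\'ezout domain with quotient field $K$, and
$w$ identifies its group of divisibility with $w(K^\times)$.
\end{lemma}

\begin{proof}
The element $h=f+\lambda g$ in \eqref{eq:exact} lies in $fD_w+gD_w$, and
$f/h,g/h\in D_w$.  Hence $fD_w+gD_w=hD_w$.  Taking $g=1$ writes $f$ as the
quotient of the elements $f/h$ and $1/h$ of $D_w$.  Finally,
$\ker w=D_w^\times$, and the two orders agree by the definition of $D_w$.
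\end{proof}

Let $v$ be a valuation on a field $M$ with values in a totally ordered group
$\Gamma$.  For $s\in M^r$ and $\beta\in\Gamma^r$, the \emph{monomial
valuation} with center $s$ and weights $\beta$ is given on $M[Z_1,\dots,Z_r]$
by
\[
 v_{s,\beta}\Bigl(\sum_\alpha f_\alpha(Z-s)^\alpha\Bigr)
   =\min_\alpha\bigl(v(f_\alpha)+\alpha\cdot\beta\bigr).
\]

\begin{lemma}[Change of center]\label{lem:center}
If $v(s_c-s'_c)\geq\beta_c$ for $1\leq c\leq r$, then
$v_{s,\beta}=v_{s',\beta}$.
\end{lemma}

\begin{proof}
We have $v_{s,\beta}(Z_c-s'_c)=\beta_c$.  Expanding a polynomial about $s'$
therefore gives $v_{s,\beta}\geq v_{s',\beta}$, and the hypothesis is
symmetric.
\end{proof}

\section{The frames of a group of finite local rank}\label{sec:frames}

From here to Proposition~\ref{prop:limit}, $G$ is a nonzero countable
$\ell$-group with $r=\rho(G)<\infty$, so that $r\geq1$.  We fix a prime field
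$F$ and an algebraic closure $\Omega$ of $F$.  The field $\Omega$ is countably
infinite.

A \emph{frame} is a family $b=(b_{c,\gamma})$ of elements of $G^+$, indexed by
$1\leq c\leq r$ and $\gamma\in\Omega$, whose nonzero members form a finite
nonempty subfamily and which satisfies
\begin{equation}\label{eq:disjoint}
 b_{c,\gamma}\wedge b_{c,\gamma'}=0\qquad(\gamma\neq\gamma').
\end{equation}
Thus a frame consists of $r$ rows of pairwise disjoint elements.  Let
$\langle b\rangle$ be the subgroup generated by its members.

We use two published facts.  First, the continuous homogeneous piecewise
linear functions $\R^m\to\R$ with finitely many pieces, each having integer
coefficients, form the free abelian $\ell$-group on the coordinate functions
\cite{Beynon}.  Second, every complete rational fan has a refinement in which
each cone is generated by part of a basis of $\Z^m$ \cite[\S2.6]{Fulton}.  In
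the next proof the functions $t_\nu$ are the Schauder hats used by Mundici
\cite{Mundici}.  Sorting their overlaps into disjoint families is a standard
device of dimension theory; compare \cite{Ostrand}.

\begin{proposition}\label{prop:frames}
Every finite subset of $G$ is contained in $\langle b\rangle$ for some frame
$b$.
\end{proposition}

\begin{proof}
Let the subset be $\{g_1,\dots,g_m\}$, where we may assume $g_1\neq0$.  Let
$\theta$ be the $\ell$-homomorphism from the free abelian $\ell$-group to $G$
that sends the $i$th coordinate function $\xi_i$ to $g_i$.

Let $U$ be the set of functions $|l_1|+\dots+|l_s|$, where $s\geq0$ and the
$l_j$ are nonzero integer linear forms whose common zero set has dimension at
most $r$.  For $p\in X(G)$, the integer linear forms killed by $p\circ\theta$
make up a group of rank at least $m-r$.  Hence $p\circ\theta$ kills a member
of $U$.  By Lemma~\ref{lem:prime}, there are $e_1,\dots,e_q\in U$ such that
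$e=e_1\wedge\dots\wedge e_q$ satisfies $\theta(e)=0$.

The coordinate hyperplanes and the hyperplanes of the forms occurring in
$e_1,\dots,e_q$ cut $\R^m$ into a complete rational fan.  Choose a refinement
$\Sigma$ as above, and let $V$ be the set of primitive generators of its rays.
The zero set of $e$ is a union of cones of $\Sigma$ of dimension at most $r$.
For $\nu\in V$, let $t_\nu\geq0$ be the function that is linear on each cone,
equals $1$ at $\nu$, and vanishes on $V\setminus\{\nu\}$.  Its pieces have
integer coefficients, and
\begin{equation}\label{eq:hats}
 \xi_i=\sum_{\nu\in V}\xi_i(\nu)\,t_\nu .
\end{equation}

For $\varnothing\neq S\subseteq V$, put
\[
 u_S=\Bigl(\bigwedge_{\nu\in S}t_\nu-\bigvee_{\nu\notin S}t_\nu\Bigr)^{+},
\]
an empty join being $0$.  Fix a point of $\R^m$.  Let
$\tau_1>\dots>\tau_j$ be the distinct positive values of the $t_\nu$ there,
and put $\tau_{j+1}=0$.  At this point $u_S$ equals $\tau_i-\tau_{i+1}$ if
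$S=\{\nu:t_\nu\geq\tau_i\}$ for some $i\leq j$, and it equals $0$ otherwise.
These sets $S$ are nested.  Consequently
\begin{equation}\label{eq:layers}
 t_\nu=\sum_{S\ni\nu}u_S,
 \qquad
 u_S\wedge u_T=0\quad\text{if }|S|=|T|\text{ and }S\neq T.
\end{equation}

Suppose $|S|>r$.  A cone of dimension at most $r$ has at most $r$ generators,
so $u_S$ vanishes on it.  Thus $u_S$ vanishes wherever $e$ does.  Comparing
the two functions on the rays of a fan on whose cones both are linear, we find
$N$ with $0\leq u_S\leq Ne$.  Therefore $\theta(u_S)=0$.

For $1\leq c\leq r$, label the sets $S$ of cardinality $c$ by distinct
elements $\gamma(S)\in\Omega$.  Put $b_{c,\gamma(S)}=\theta(u_S)$, and let all
other $b_{c,\gamma}$ be zero.  By \eqref{eq:hats} and \eqref{eq:layers}, this
family satisfies \eqref{eq:disjoint} and generates a subgroup containing every
$g_i$.  It has a nonzero member because $g_1\neq0$.
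\end{proof}

\section{The valuation family of a frame}\label{sec:family}

Let $z=(z_1,\dots,z_r)$ be indeterminates, and put $L=\Omega(z)$.  For
$\gamma\in\Omega^r$ and $f\in\Omega[z]$, let $\supp_\gamma f$ be the set of
exponents that occur in the expansion of $f$ in powers of $z-\gamma$.  Write
$m_{\gamma,\beta}$ for the monomial valuation on $L$ with center $\gamma$ and
weights $\beta$ that extends the trivial valuation of $\Omega$.

Fix a frame $b$.  Let $C$ be the finite nonempty set of those
$\gamma\in\Omega$ for which some $b_{c,\gamma}$ is nonzero.  For $p\in X(G)$,
set
\[
 b_c=\sum_{\gamma\in C}b_{c,\gamma},\qquad
 \beta(p)=\bigl(p(b_1),\dots,p(b_r)\bigr).
\]
By \eqref{eq:disjoint}, at most one member of each row has nonzero image under
$p$.  We can therefore choose $\gamma(p)\in C^r$ such that
\begin{equation}\label{eq:center-of-p}
 p(b_{c,\gamma})=
 \begin{cases}
  \beta(p)_c&\text{if }\gamma=\gamma(p)_c,\\
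  0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:model}
There is a demivaluation $w^b\colon L^\times\to G$ such that
\begin{equation}\label{eq:model}
 w^b_p=m_{\gamma(p),\beta(p)}\qquad(p\in X(G)).
\end{equation}
Its ring $D_b$ contains $\Omega[z]$, and its image contains
$\langle b\rangle$.
\end{proposition}

\begin{proof}
For $0\neq f\in\Omega[z]$, define
\[
 w^b(f)=\bigvee_{\gamma\in C^r}\ \bigwedge_{\alpha\in\supp_\gamma f}\
         \sum_{c=1}^r\alpha_c\,b_{c,\gamma_c}\ \in G^+ .
\]
The image under $p$ of the term indexed by $\gamma$ is $m_{\gamma,\beta'}(f)$,
where $\beta'_c=\beta(p)_c$ if $\gamma_c=\gamma(p)_c$, and $\beta'_c=0$
otherwise.  By Lemma~\ref{lem:center},
\[
 m_{\gamma,\beta'}(f)=m_{\gamma(p),\beta'}(f)\leq m_{\gamma(p),\beta(p)}(f),
\]
with equality for $\gamma=\gamma(p)$.  This proves \eqref{eq:model} on
polynomials.  By Lemma~\ref{lem:prime}, $w^b$ turns products into sums and
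extends to a demivaluation on $L$.  Finally, \eqref{eq:center-of-p} and
\eqref{eq:model} give $w^b(z_c-\gamma)=b_{c,\gamma}$ for all $c$ and all
$\gamma\in\Omega$.
\end{proof}

The family $(w^b_p)$ may be uncountable, but it has only finitely many
centers.  For this reason one choice of constants can avoid cancellation in
all its members at once.

\begin{lemma}[Generic constants]\label{lem:generic}
Let $\Phi=\sum_\alpha f_\alpha\Lambda^\alpha$ be a nonzero polynomial in
$L[\Lambda_1,\dots,\Lambda_s]$.  For all $\lambda$ in a nonempty Zariski open
subset of $\Omega^s$, one has $\Phi(\lambda)\neq0$ and
\[
 w^b(\Phi(\lambda))=\bigwedge_{f_\alpha\neq0}w^b(f_\alpha).
\]
In particular, $w^b$ is exact, and $\lambda$ in \eqref{eq:exact} can be taken
in $\Omega^\times$.
\end{lemma}

\begin{proof}
After clearing denominators we may assume $f_\alpha\in\Omega[z]$.  If
$\gamma\in C^r$ and $\mu\in\bigcup_\alpha\supp_\gamma f_\alpha$, then the
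coefficient of $(z-\gamma)^\mu$ in $\Phi$ is a nonzero element of
$\Omega[\Lambda]$.  There are finitely many such coefficients.  When none of
them vanishes at $\lambda$, we have
\[
 \supp_\gamma\Phi(\lambda)=\bigcup_\alpha\supp_\gamma f_\alpha
 \qquad(\gamma\in C^r).
\]
By \eqref{eq:model}, $w^b_p(\Phi(\lambda))=\min_\alpha w^b_p(f_\alpha)$ for
every $p$, which proves the formula.  For exactness, take $\Phi=f+g\Lambda$.
\end{proof}

\begin{lemma}\label{lem:unit}
Put $\pi=\prod_{c=1}^r\prod_{\gamma\in C}(z_c-\gamma)$.  Then $1+\pi h$ is a
unit of $D_b$ for every $h\in D_b$.
\end{lemma}

\begin{proof}
We have $w^b(\pi)=b_1+\dots+b_r>0$.  If $w^b_p(\pi)>0$, then
$w^b_p(1+\pi h)=0$.  At least one such $p$ exists, so $1+\pi h\neq0$.  If
$w^b_p(\pi)=0$, then $\beta(p)=0$ and $w^b_p$ is the trivial valuation.  Hence
$w^b(1+\pi h)=0$.
\end{proof}

The next proposition reproduces any finite part of one model inside a larger
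model.

\begin{proposition}[Change of frame]\label{prop:change}
Let $b,b'$ be frames with $\langle b\rangle\subseteq\langle b'\rangle$, and let
$Y$ be a finite set of nonzero polynomials in $\Omega[z]$.  There is
$\varphi\in L^r$ such that
\[
 f(\varphi)\neq0\quad\text{and}\quad w^{b'}(f(\varphi))=w^b(f)
 \qquad(f\in Y).
\]
\end{proposition}

\begin{proof}
Write $w'=w^{b'}$ and $D'=D_{b'}$.  The symbols $C$, $\beta(p)$ and
$\gamma(p)$ continue to refer to $b$.  For $\gamma\in C$, choose
$h_{c,\gamma}\in L^\times$ with $w'(h_{c,\gamma})=b_{c,\gamma}$, and put
$h_c=\prod_{\gamma\in C}h_{c,\gamma}$.  For fixed $c$, the ideals
$h_{c,\gamma}D'$ are pairwise comaximal, by \eqref{eq:disjoint} and the
exactness of $w'$.  The Chinese remainder theorem gives $s_c\in D'$ with
$s_c-\gamma\in h_{c,\gamma}D'$ for all $\gamma\in C$.  Thus, for every $p$,
\begin{equation}\label{eq:close-centers}
 w'_p(h_c)=\beta(p)_c,\qquad
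 w'_p\bigl(s_c-\gamma(p)_c\bigr)\geq\beta(p)_c .
\end{equation}

Let $f\in Y$.  With new indeterminates $Z$, write
$f(Z)=\sum_\alpha f_\alpha(Z-s)^\alpha$, where $f_\alpha\in L$.  For
$\lambda\in\Omega^r$ put $\varphi_c=s_c+\lambda_ch_c$, so that
$f(\varphi)=\sum_\alpha f_\alpha h^\alpha\lambda^\alpha$.  Choose $\lambda$
for which Lemma~\ref{lem:generic}, applied to $b'$, holds for all of these
finitely many polynomials.  Then $f(\varphi)\neq0$.  For every $p$, we obtain
from \eqref{eq:close-centers} and Lemma~\ref{lem:center} that
\begin{align*}
 w'_p(f(\varphi))
  &=\min_\alpha\bigl(w'_p(f_\alpha)+\alpha\cdot\beta(p)\bigr)\\
  &=(w'_p)_{s,\beta(p)}\bigl(f(Z)\bigr)
   =(w'_p)_{\gamma(p),\beta(p)}\bigl(f(Z)\bigr).
\end{align*}
The expansion of $f(Z)$ about $\gamma(p)$ has coefficients in $\Omega$, where
$w'_p$ is trivial.  The last expression is therefore
$m_{\gamma(p),\beta(p)}(f)=w^b_p(f)$.
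\end{proof}

\section{The approximations}\label{sec:approx}

Fix $n>r$ and indeterminates $x=(x_1,\dots,x_n)$.  An \emph{approximation} is
a triple $\cA=(b,a,E)$, where $b$ is a frame, $a\in D_b^{\,n}$, and $E$ is a
finite subset of $\Omega[x]$ that contains $x_1,\dots,x_n$ and satisfies
$P(a)\neq0$ for all $P\in E$.  We put
\[
 \cA(P)=w^b(P(a))\in G^+\qquad(P\in E).
\]
An approximation $\cA'=(b',a',E')$ \emph{refines} $\cA$ if $E\subseteq E'$ and
$\cA'(P)=\cA(P)$ for all $P\in E$.  This relation is transitive.  The simplest
refinement adds to $E$ a polynomial that does not vanish at $a$.

Throughout this section $\cA=(b,a,E)$ is an approximation.  Write $a_i=A_i/B$
with $A_i,B\in\Omega[z]$.  For $P\in E$, substituting $A_1,\dots,A_n,B$ into
the homogenization of $P$ gives a nonzero polynomial $N_P\in\Omega[z]$ with
\begin{equation}\label{eq:numerator}
 P(a)=N_P/B^{\deg P}.
\end{equation}

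\begin{lemma}[Enlarging the frame]\label{lem:enlarge}
For each $g\in G$ there is a refinement $(b',a',E)$ of $\cA$ with
$g\in\langle b'\rangle$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:frames}, choose $b'$ so that $\langle b'\rangle$
contains $g$ and the members of $b$.  Apply Proposition~\ref{prop:change} to
$B$ and the $N_P$, and put $a'_i=A_i(\varphi)/B(\varphi)$.  For $P\in E$, the
element $P(a')=N_P(\varphi)/B(\varphi)^{\deg P}$ is nonzero and has
$w^{b'}$-value $\cA(P)$.  The case $P=x_i$ shows that $a'_i\in D_{b'}$.
\end{proof}

\begin{lemma}[Moving the point]\label{lem:move}
There is a nonzero $\delta\in\Omega[z]$ such that $(b,a+\delta y,E)$ refines
$\cA$ for every $y\in D_b^{\,n}$.
\end{lemma}

\begin{proof}
Take $\delta=\pi\prod_{P\in E}N_P$.  By \eqref{eq:numerator},
$\delta\in P(a)\pi D_b$ for each $P\in E$.  Also
$P(a+\delta y)-P(a)\in\delta D_b$.  Hence $P(a+\delta y)=P(a)(1+\pi h)$ for
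some $h\in D_b$, and Lemma~\ref{lem:unit} applies.
\end{proof}

The hypothesis $n>r$ is used only in the following lemma.

\begin{lemma}[Generating a given element]\label{lem:generate}
For each $f\in L$ there is a refinement $(b,a',E)$ of $\cA$ with
$f\in F(a'_1,\dots,a'_n)$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:move}.  Choose a finite extension $F'$ of
$F$ in $\Omega$ such that $R=F'[z]$ contains $\delta$, $B$ and the $A_i$, and
$M=F'(z)$ contains $f$.  We shall find $a'=a+\delta y$ with $y\in D_b^{\,n}$
and $F(a')=M$.

Let $\mathfrak q$ be a maximal ideal of $R$ that does not contain $\delta B$.
Since $R/\mathfrak q^2=R_{\mathfrak q}/\mathfrak q^2R_{\mathfrak q}$, there
are $y_1,\dots,y_r\in R$ with
\[
 a'_c:=a_c+\delta y_c\equiv z_c\pmod{\mathfrak q^2R_{\mathfrak q}}
 \qquad(1\leq c\leq r).
\]
The Jacobian matrix of $a'_1,\dots,a'_r$ with respect to $z$ is congruent to
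the identity modulo $\mathfrak qR_{\mathfrak q}$, so it is invertible.  Put
$R_0=F[a'_1,\dots,a'_r]\subseteq D_b$, with quotient field $M_0$.  A
derivation of $M$ that vanishes on $M_0$ vanishes on $F'$, because $F'/F$ is
separable.  By the invertibility of the Jacobian it also kills every $z_c$, so
it is zero.  The finitely generated extension $M/M_0$ is therefore finite and
separable.  Since $r\geq1$, the ring $R_0$ is infinite.

The $M_0$-span of $R$ is a domain of finite dimension over $M_0$.  It is thus
a field and equals $M$, so $M$ has a basis $e_1,\dots,e_d\in R$ over $M_0$.
Only finitely many fields $M'$ satisfy $M_0\subseteq M'\subsetneq M$.  For
each of them choose a nonzero $M_0$-linear form on $M$ that vanishes on $M'$.
Its value at
\[
 a'_{r+1}:=a_{r+1}+\delta(t_1e_1+\dots+t_de_d)
\]
is a nonconstant affine function of $t\in M_0^d$.  As $R_0$ is infinite, some
$t\in R_0^d$ makes all these functions nonzero.  Then $M_0(a'_{r+1})=M$ and
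$\sum_it_ie_i\in D_b$.  Put $a'_i=a_i$ for $i>r+1$, and apply
Lemma~\ref{lem:move}.
\end{proof}

\section{The limit domain}\label{sec:limit}

\begin{proposition}\label{prop:limit}
There is a demivaluation $w\colon\Omega(x)^\times\to G$ with
$\Omega[x]\subseteq D_w$ whose restriction to $F(x)^\times$ is surjective and
exact.
\end{proposition}

\begin{proof}
Consider the following requirements on an approximation $\cA=(b,a,E)$.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
 \item For a given $0\neq P\in\Omega[x]$: $P\in E$.
 \item For a given $g\in G$: there are $U,V\in E\cap F[x]$ with
 $\cA(U)-\cA(V)=g$.
 \item For given nonzero $P,Q\in F[x]$: there are $U,V\in F[x]$ such that $E$
 contains $P$, $Q$, $U$, $V$ and $VP+UQ$, and
 \[
  \cA(U)=\cA(V),\qquad \cA(VP+UQ)=\cA(V)+\bigl(\cA(P)\wedge\cA(Q)\bigr).
 \]
\end{enumerate}
There are countably many requirements, and each is preserved by refinement.
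We show that any one of them can be met by refining any approximation.  After
each refinement we keep the notation $(b,a,E)$.

For (R1), the set $a+\delta D_b^{\,n}$ of Lemma~\ref{lem:move} is a product of
infinite subsets of $L$.  So $P$ is nonzero at one of its points.  Move to
that point and add $P$ to $E$.

For (R2), Lemma~\ref{lem:enlarge} and Proposition~\ref{prop:model} allow us to
assume that $g=w^b(f)$ for some $f\in L^\times$.  By
Lemma~\ref{lem:generate}, which leaves $b$ unchanged, we may assume that
$f=U(a)/V(a)$ with $U,V\in F[x]$ and $U(a)V(a)\neq0$.  Add $U$ and $V$ to $E$.

For (R3), first arrange that $P,Q\in E$.  By Lemma~\ref{lem:generic} there is
$\lambda\in\Omega^\times$ such that $T=P+\lambda Q$ satisfies $T(a)\neq0$ and
$w^b(T(a))=\cA(P)\wedge\cA(Q)$.  Add $T$ to $E$, so that this value is
retained from now on.  By Lemma~\ref{lem:generate} we may assume that
$\lambda=U(a)/V(a)$ with $U,V\in F[x]$ and $U(a)V(a)\neq0$.  Then
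\[
 U(a)=\lambda V(a),\qquad (VP+UQ)(a)=V(a)T(a)\neq0 .
\]
Adding $U$, $V$ and $VP+UQ$ to $E$ meets the requirement.

Start with any frame, the point $a=(1,\dots,1)$ and $E=\{x_1,\dots,x_n\}$.
Meeting the requirements one at a time, we obtain successive refinements
$\cA_0,\cA_1,\dots$.  For $0\neq P\in\Omega[x]$, the value $\cA_j(P)$ is
defined and constant for all large $j$.  Call it $w(P)$.  Any finitely many
nonzero polynomials are covered by a single $\cA_j$, so
\[
 w(P)\geq0,\qquad w(PQ)=w(P)+w(Q),\qquad w(P+Q)\geq w(P)\wedge w(Q),
\]
the last when $P+Q\neq0$.  Hence $w$ extends to a demivaluation on
$\Omega(x)$.  Its restriction to $F(x)^\times$ is surjective by (R2).  By
(R3), the element $U/V$ satisfies \eqref{eq:exact} for the pair $P,Q$.
Exactness for arbitrary pairs in $F(x)^\times$ follows by taking a common
denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
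(i) If $G=0$, take $D=k(x)$.  Otherwise let $F$ be the prime field of $k$,
take $\Omega$ inside an algebraic closure $\overline k$, and let $w$ be given
by Proposition~\ref{prop:limit}.  We first extend $w$ to $\overline k(x)$.

Choose a basis $(c_j)$ of $\overline k$ over $\Omega$ that contains $1$.  For
a nonzero element $f=\sum_jf_j\otimes c_j$ of the subring
$\Omega(x)\otimes_\Omega\overline k$ of $\overline k(x)$, put
\[
 \widetilde w(f)=\bigwedge_{f_j\neq0}w(f_j).
\]
The inequality for sums is immediate.  To prove
$\widetilde w(fg)=\widetilde w(f)+\widetilde w(g)$, fix $p\in X(G)$.  Let $O$
be the valuation ring of $w_p$ and $\kappa$ its residue field.  After
multiplying $f$ and $g$ by elements of $\Omega(x)^\times$, we may assume
$p(\widetilde w(f))=p(\widetilde w(g))=0$.  This means that $f$ and $g$ lie in
$O\otimes_\Omega\overline k$ and have nonzero images in
$\kappa\otimes_\Omega\overline k$.  The latter ring is a domain because
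$\Omega$ is algebraically closed.  Hence $p(\widetilde w(fg))=0$, as required.

Thus $\widetilde w$ defines a demivaluation on $\overline k(x)$ that extends
$w$ and is nonnegative on polynomials.  Restrict it to $k(x)$.  The
restriction is surjective, since $F(x)\subseteq k(x)$.  Given
$f,g\in k(x)^\times$, choose $f_0,g_0\in F(x)^\times$ with the same respective
values, and choose $\lambda_0\in F(x)^\times$ satisfying \eqref{eq:exact} for
$f_0,g_0$.  Then $\lambda=\lambda_0g_0f/(f_0g)$ has value $0$, and
\[
 f+\lambda g=(f/f_0)(f_0+\lambda_0g_0).
\]
So the restriction is exact.  By Lemma~\ref{lem:exact}, its ring is a B\'ezout
domain between $k[x]$ and $k(x)$ with group of divisibility $G$.

(ii) and (iii)  Abhyankar's inequality says that the value group of a
valuation of $k(x_1,\dots,x_n)$ trivial on $k$ has rational rank at most $n$,
and is finitely generated when equality holds
\cite[Chapter~VI, \S10.3]{Bourbaki}.  If $D$ realizes $G$, then the canonical
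map $w\colon k(x)^\times\to G$ is a demivaluation, and each $w_p$ is such a
valuation with value group $G_p$.  This proves (ii).  The lexicographically
ordered group $\Q^r$ has local rank $r$ and is not finitely generated, which
proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
Theorem~\ref{thm:main} with $k=\Q$ gives (iii)$\Rightarrow$(i), and
(i)$\Rightarrow$(ii) is clear.  Assume (ii), and let $D$ be the domain and $K$
its quotient field.  Since $K$ is countable, so is $G$.  The map $w(f)=fD$ is
a demivaluation, and each element of $G$ is a finite meet of its values.
Hence $w_p$ has value group $G_p$.  By Abhyankar's inequality over the prime
field, the rational rank of $G_p$ exceeds the absolute transcendence degree of
$K$ by at most one.
\end{proof}

\section{The rank-one valuation overrings}\label{sec:krull}

From now on $G$ need not be countable.  It is \emph{archimedean} if no
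elements $u>0$ and $g$ satisfy $Nu\leq g$ for all $N\geq1$.  For $u>0$, the
set $X_u=\{p\in X(G):p(u)>0\}$ is nonempty by Lemma~\ref{lem:prime}.

The proof of Theorem~\ref{thm:krull} shrinks these sets countably many times,
as in the usual proof of the Baire category theorem.  When $k$ is uncountable,
each step has to control uncountably many elements of $K$.  The following
lemma does this.

\begin{lemma}[Uniform bounds]\label{lem:uniform}
Let $G$ be archimedean and let $w\colon K^\times\to G$ be a demivaluation.
Let $Y\subseteq K^\times$ be a nonempty set such that the cardinalities of the
sets $w_p(Y)$, $p\in X(G)$, have a finite bound.  For every $u>0$ there are
$u'\in G$ and $N\geq1$ such that $0<u'\leq u$ and
\[
 |w_p(f)|\leq Np(u)\qquad(f\in Y,\ p\in X_{u'}).
\]
\end{lemma}

\begin{proof}
Choose $p_0\in X_u$ for which the cardinality $s$ of $w_{p_0}(Y)$ is greatest.
Take $f_1,\dots,f_s\in Y$ with $w_{p_0}(f_1)<\dots<w_{p_0}(f_s)$, and put
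\[
 u_1=u\wedge\bigwedge_{i<s}\bigl(w(f_{i+1})-w(f_i)\bigr)^+,
 \qquad g=\sum_{i=1}^s|w(f_i)| .
\]
Then $u_1>0$, because $p_0(u_1)>0$.  If $p\in X_{u_1}$, the values $w_p(f_i)$
are distinct.  By the maximality of $s$ they exhaust $w_p(Y)$, so
$|w_p(f)|\leq p(g)$ for all $f\in Y$.

Since $G$ is archimedean, there is $N$ with $Nu_1\not\leq g$.  Put
$u'=u_1\wedge(Nu_1-g)^+$.  Some $p$ satisfies $Np(u_1)>p(g)\geq0$, so $u'>0$.
For every $p\in X_{u'}$ we have $p\in X_{u_1}$ and $p(g)<Np(u_1)\leq Np(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krull}]
The divisorial fractional ideals of a completely integrally closed domain,
ordered by reverse inclusion, form an $\ell$-group $G$ in which every nonempty
set that is bounded above has a supremum \cite[Chapter~VII, \S1]{Bourbaki}.
Such a group is archimedean.  The map $w(f)=fD$ is a demivaluation with
$D_w=D$.

We choose sets $Y_1,Y_2,\dots$ to which Lemma~\ref{lem:uniform} applies.  If
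$K$ is countable, take the one-element subsets of $K^\times$, repeated if
necessary, and put $K_0=K$.  Otherwise let $T$ be a transcendence basis of
$K/k$, and put $K_0=k(T)$.  Write $k[T]$ as a countable union of nonzero
finite-dimensional subspaces $W_j$, and let $Y_j=W_j\setminus\{0\}$.  Each
$w_p$ is trivial on $k$, so elements with distinct values are linearly
independent.  Hence $w_p(Y_j)$ has at most $\dim W_j$ elements.  In both cases
$\bigcup_jY_j$ generates the group $K_0^\times$, and $K/K_0$ is algebraic.

Let $y\in K\setminus D$, and put $e=(-w(y))^+>0$.  Applying
Lemma~\ref{lem:uniform} repeatedly, we find elements
$e=u_0\geq u_1\geq\dots$, all positive, and integers $N_j$ with
\[
 |w_p(f)|\leq N_j\,p(e)\qquad(f\in Y_j,\ p\in X_{u_j}).
\]
By Lemma~\ref{lem:prime}, some $p$ belongs to every $X_{u_j}$.  Let $H$ be the
convex subgroup of $G_p$ generated by $p(e)>0$.  Then
$w_p(K_0^\times)\subseteq H$.  As $K/K_0$ is algebraic, each value of $w_p$
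has a positive multiple in $w_p(K_0^\times)$.  Therefore
$w_p(K^\times)\subseteq H$.

The quotient of $H$ by its largest convex subgroup not containing $p(e)$ is
archimedean.  By H\"older's theorem there is an order-preserving homomorphism
$\eta\colon H\to\R$ with $\eta(p(e))=1$.  The real valuation $v=\eta\circ w_p$
is nonnegative on $D$.  Since $p(e)>0$, we have $p(e)=-w_p(y)$, and so
$v(y)=-1$.  The valuation ring of $v$ has rank one, contains $D$, and does not
contain $y$.
\end{proof}

\section{Two uncountable examples}\label{sec:examples}

The first example shows that the bound on the transcendence degree in
Theorem~\ref{thm:krull} is sharp.  With $k$ countable, it does the same for
the bound on the cardinality.

\begin{proposition}\label{prop:aleph1}
Every field $k$ is contained in a completely integrally closed domain of
transcendence degree $\aleph_1$ over $k$ that is not an intersection of
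rank-one valuation rings.
\end{proposition}

\begin{proof}
Take indeterminates $t$ and $x_\alpha$ for $\alpha<\omega_1$.  For a finite
set $S\subseteq\omega_1$, put $K_S=k(t,x_\alpha:\alpha\in S)$.  Each injection
$\nu\colon S\to\N$ defines a monomial valuation $v_\nu$ on $K_S$, trivial on
$k$, with $v_\nu(t)=1$ and $v_\nu(x_\alpha)=\nu(\alpha)$.  Let $D_S$ be the
intersection of the rings of these valuations.  Injections extend to larger
finite sets, so $D_{S'}\cap K_S=D_S$ for $S\subseteq S'$.  Hence
$D=\bigcup_SD_S$ is a domain with $D\cap K_S=D_S$.  It contains $k$ and all
the indeterminates.  It is completely integrally closed, because every $D_S$
is and any two elements of the quotient field lie in a common $K_S$.

Suppose that $D$ is an intersection of rank-one valuation rings.  Since
$t^{-1}\notin D$, some real valuation $v$ is nonnegative on $D$ and has
$v(t)=1$.  For $\alpha\neq\beta$, put $q=x_\alpha/x_\beta$.  Every $v_\nu(q)$
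is a nonzero integer, so $v_\nu(q/(1+q^2))=|v_\nu(q)|\geq1$.  Thus
$q/(1+q^2)\in tD$, and
\[
 1\leq v(q)-v(1+q^2)\leq v(q)-\min\{0,2v(q)\}=|v(x_\alpha)-v(x_\beta)| .
\]
This gives uncountably many real numbers at mutual distance at least one,
which is impossible.
\end{proof}

The second example shows that Theorem~\ref{thm:main}(i) fails for uncountable
groups, even when the ground field may be chosen freely.  It is modelled on
the divisors of integer-valued polynomials over the ring $\Z_2$ of $2$-adic
integers \cite[Chapter~VI]{CC}.

\begin{proposition}\label{prop:cantor}
There is an $\ell$-group of local rank two that is not realizable over any
field in any finite number of variables.
\end{proposition}

\begin{proof}
Consider the functions $g\colon\Z_2\to\Z$ such that for each $a\in\Z_2$ there
are integers $m_a,n_a$ with
\[
 g(s)=m_a\ord_2(s-a)+n_a\qquad\text{for all }s\neq a\text{ near }a .
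\]
Modulo the functions of finite support, they form an $\ell$-group $G$ under
pointwise operations.  The map $q_a(g)=(m_a,n_a)$ is an $\ell$-homomorphism
onto the lexicographically ordered group $\Z^2$.

Every $p\in X(G)$ factors through some $q_a$.  Otherwise, for each $a$ there
is $g_a\geq0$ that vanishes on a punctured neighborhood of $a$ and has
$p(g_a)>0$.  By compactness a finite meet of the $g_a$ is zero in $G$, which
is a contradiction.  It follows that $\rho(G)=2$.  It also follows that every
$\ell$-homomorphism $G\to\R$ kills the constant function $\mathbf 1$, since
$q_a(\mathbf 1)=(0,1)$ and $N(0,1)\leq(1,0)$ for all $N$.

The group $G$ is archimedean.  Indeed, if $u>0$, then $q_a(u)>0$ for some $a$.
Given $g\in G$, take $a'\neq a$ sufficiently close to $a$.  Near $a'$ both $u$
and $g$ are constant, and $u\geq1$.  Hence $Nu\not\leq g$ for large $N$.

Let $D$ be a B\'ezout domain with group of divisibility $G$, and let
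$w\colon K^\times\to G$ be the canonical map.  If $f\in K^\times$ and
$0\neq d\in D$ satisfy $df^N\in D$ for all $N$, then $N(-w(f))^+\leq w(d)$ for
all $N$, so $f\in D$.  Thus $D$ is completely integrally closed.  A real
valuation that is nonnegative on $D$ induces an order-preserving homomorphism
$G\to\R$.  This map preserves meets, because a greatest common divisor of two
elements of $D$ is a linear combination of them.  It therefore kills
$\mathbf 1$.  Consequently an element $y$ with $w(y)=-\mathbf 1$ lies in every
rank-one valuation overring of $D$, but not in $D$.  By
Theorem~\ref{thm:krull}, $K$ has uncountable transcendence degree over every
field contained in $D$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AAZ}
D.~D. Anderson, D.~F. Anderson, and M.~Zafrullah,
\emph{Completely integrally closed Pr\"ufer $v$-multiplication domains},
arXiv:1705.01033.

\bibitem{Beynon}
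W.~M. Beynon,
\emph{Applications of duality in the theory of finitely generated
lattice-ordered abelian groups},
Canad. J. Math. \textbf{29} (1977), 243--254.

\bibitem{Bourbaki}
N.~Bourbaki,
\emph{Commutative Algebra, Chapters 1--7}, Springer, Berlin, 1989.

\bibitem{CC}
P.-J. Cahen and J.-L. Chabert,
\emph{Integer-Valued Polynomials},
Math. Surveys Monogr. 48, Amer. Math. Soc., Providence, 1997.

\bibitem{DL}
A.~M. de Souza Doering and Y.~Lequain,
\emph{The divisibility orders of finitely generated groups},
J. Algebra \textbf{211} (1999), 736--753.

\bibitem{Fulton}
W.~Fulton,
\emph{Introduction to Toric Varieties},
Ann. of Math. Stud. 131, Princeton Univ. Press, Princeton, 1993.

\bibitem{Gilmer}
R.~Gilmer,
\emph{Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

\bibitem{HOR}
O.~A. Heubo-Kwegna, B.~Olberding, and A.~Reinhart,
\emph{Group-theoretic and topological invariants of completely integrally
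closed Pr\"ufer domains}, arXiv:1512.03312.

\bibitem{Krull}
W.~Krull,
\emph{Allgemeine Bewertungstheorie},
J. Reine Angew. Math. \textbf{167} (1932), 160--196.

\bibitem{Kuhlmann}
F.-V. Kuhlmann,
\emph{Value groups, residue fields, and bad places of rational function
fields},
Trans. Amer. Math. Soc. \textbf{356} (2004), 4559--4600.

\bibitem{MS}
S.~MacLane and O.~F.~G. Schilling,
\emph{Zero-dimensional branches of rank one on algebraic varieties},
Ann. of Math. (2) \textbf{40} (1939), 507--520.

\bibitem{Mundici}
D.~Mundici,
\emph{Farey stellar subdivisions, ultrasimplicial groups, and $K_0$ of AF
$C^*$-algebras},
Adv. Math. \textbf{68} (1988), 23--39.

\bibitem{Nakayama}
T.~Nakayama,
\emph{On Krull's conjecture concerning completely integrally closed integrity
domains, I, II},
Proc. Imp. Acad. Tokyo \textbf{18} (1942), 185--187, 233--236.

\bibitem{Ohm}
J.~Ohm,
\emph{Semi-valuations and groups of divisibility},
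Canad. J. Math. \textbf{21} (1969), 576--591.

\bibitem{OR}
B.~Olberding and M.~Roitman,
\emph{The minimal number of generators of an invertible ideal},
in Multiplicative Ideal Theory in Commutative Algebra, Springer, New York,
2006, 349--367.

\bibitem{Ostrand}
P.~A. Ostrand,
\emph{Dimension of metric spaces and Hilbert's problem 13},
Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Paudel}
L.~Paudel,
\emph{Realization of semilocal $\ell$-groups over $k[x_1,x_2,\dots,x_n]$},
J. Algebra Appl.

\bibitem{RS}
B.~Rago and D.~Spirito,
\emph{A realization theorem for almost Dedekind domains}, arXiv:2405.04512.

\bibitem{Sheldon}
P.~B. Sheldon,
\emph{Two counterexamples involving complete integral closure in
finite-dimensional Pr\"ufer domains},
J. Algebra \textbf{27} (1973), 462--474.

\bibitem{TN}
V.-H. Tran and T.~M. Nguyen,
\emph{Alternating divisoriality of prime ideals along infinite chains of
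B\'ezout domains}, arXiv:2610.00076.

\end{thebibliography}

\end{document}
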